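\documentclass[leqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\alph*)}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{MainThm}{Theorem \ref{thm:main}}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Con}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\BB{\mathcal{B}}
\def\FF{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\length}{length}
\def\lExt{\mathcal{E}xt}

\begin{document}
\title{An optimal Reider-type theorem for threefolds}
\author{Claude}
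\date{Autonomous unpublished manuscript}
\keywords{Adjoint line bundles, Fujita conjecture, tilt-stability, Cayley--Bacharach property}

\begin{abstract}
Let $(X,H)$ be a polarized threefold. Suppose that a finite subscheme, and its intersections with surfaces and curves, obey the B\'ezout bounds of a complete intersection of type $(a,b,c)$. We prove that $K_X+mH$ separates it for $m>a+b+c+\kappa$, where $\kappa$ depends only on $(X,H)$. Under the Bayer--Macr\`i--Toda inequality we obtain $\kappa=0$, which is optimal. This sharpens the Reider-type theorem of Bayer, Bertram, Macr\`i and Toda, and shows that their hypothesis implies the very ampleness of $K_X+5H$ predicted by Fujita.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Bayer, Bertram, Macr\`i and Toda carried Reider's method \cite{Reider} over to dimension three, following a proposal of \cite{AB} and assuming the inequality for tilt-stable objects conjectured in \cite{BMT} (Conjecture \ref{con:BMT} below). Their main result \cite[Theorem 4.1]{BBMT} concerns an ample line bundle $L$ and a subscheme $Z$ of length $\alpha$. It gives $H^1(X,K_X\otimes L\otimes I_Z)=0$ provided that
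\begin{equation}\label{eq:old}
L^3>49\alpha,\qquad L^2.D\ge 7\alpha,\qquad L.C\ge 3\alpha
\end{equation}
for all divisor classes $D$ with $L^2.D>0$ and $L.D^2<\alpha$, and for all curves $C$.

We prove an optimal form of this theorem, in which complete intersections are the extremal case. Up to an additive constant, it holds on every threefold with no conjecture assumed.

\begin{MainThm}
Let $X$ be a smooth projective threefold over $\C$ and $H$ an ample divisor. There is a constant $\kappa=\kappa(X,H)\ge0$ with the following property. Let $0<a\le b\le c$ be real numbers, and let $Z\subset X$ be a zero-dimensional subscheme such that
\begin{enumerate}[label={\upshape(\Alph*)}]
\item $\length Z\le abc\,H^3$;
\item $\length(Z\cap S)\le bc\,H^2.S$ for all surfaces $S$;
\item $\length(Z\cap C)\le c\,H.C$ for all curves $C$.
\end{enumerate}
Then $H^1(X,K_X\otimes L\otimes I_Z)=0$ for every line bundle $L\equiv mH$ with
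\[
m>a+b+c+\kappa .
\]
If Conjecture \ref{con:BMT} holds for $(X,H)$, one can take $\kappa=0$.
\end{MainThm}

Every complete intersection of type $(a,b,c)$ in $\P^3$ satisfies (A)--(C), and for it the vanishing fails at $m=a+b+c$. Moreover, none of the three bounds can be enlarged (Example \ref{ex:ci}). Unlike \eqref{eq:old}, conditions (B) and (C) involve only the part of $Z$ that lies on $S$ or $C$. If we discard this gain, we obtain a two-parameter family of criteria of the shape \eqref{eq:old}. Here are four of them.

\begin{Cor}\label{cor:numerical}
Let $L$ be ample, and assume Conjecture \ref{con:BMT} for $(X,L)$. Suppose that one of the following holds for all surfaces $S$ and curves $C$:
\begin{enumerate}
\item $L^3>27\alpha$, \ $L^2.S\ge9\alpha$, \ $L.C\ge3\alpha$;
\item $L^3>32\alpha$, \ $L^2.S\ge8\alpha$, \ $L.C\ge2\alpha$;
\item $L^3\ge29\alpha$, \ $L^2.S\ge7\alpha$, \ $L.C\ge3\alpha$;
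\item $L^3\ge49\alpha$, \ $L^2.S\ge7\alpha$, \ $L.C\ge\frac85\alpha$.
\end{enumerate}
Then $H^1(X,K_X\otimes L\otimes I_Z)=0$ for every $Z$ of length $\alpha$.
\end{Cor}

By the Hodge Index Theorem, \eqref{eq:old} forces $L^2.S\ge7\alpha$ for every surface. So each of (c) and (d) contains \cite[Theorem 4.1]{BBMT}. The constant $27$ in (a) cannot be lowered, as $(\P^3,\OO(3))$ and Example \ref{ex:abelian} show.

\begin{Cor}[Fujita's Conjecture]\label{cor:Fujita}
Assume Conjecture \ref{con:BMT} for $(X,H)$. Then $K_X+mH$ separates all subschemes of length $\alpha$ for $m\ge\alpha+3$, and for $m\ge\alpha+2$ if $H^3\ge2$. In particular $K_X+5H$ is very ample, and so is $K_X+4H$ if $H^3\ge2$.
\end{Cor}

Under the same hypothesis, \cite{BBMT} reaches $K_X+6H$ in general, and $K_X+5H$ when $K_X$ has even degree on all curves. Conjecture \ref{con:BMT} is known for $\P^3$ \cite{Macri}, for Fano threefolds of Picard rank one \cite{Li}, and for abelian threefolds \cite{MP,BMS}, among others. The criterion \eqref{eq:old} was applied to such cases in \cite{BMS,Sun}. On $\P^3$, Theorem \ref{thm:main} says that a scheme satisfying (A)--(C) imposes independent conditions on forms of degree greater than $a+b+c-4$. This is a three-dimensional counterpart of the theorem of Ellia and Peskine \cite{EP}. Corollary \ref{cor:abelian} is a sharp unconditional consequence for abelian threefolds.

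Multiplier ideals give unconditional results when $Z$ is reduced \cite{AS}. For $\alpha=1$, freeness of $K_X+4H$ is due to Ein and Lazarsfeld \cite{EL}, and Corollary \ref{cor:numerical}(a) is a theorem of Kawamata and Helmke \cite{Kawamata,Helmke}. For freeness in all dimensions see the recent preprints \cite{Han,OpenAI}. These results do not separate tangent vectors.

We do not prove Fujita's very ampleness conjecture for all threefolds. Conjecture \ref{con:BMT} fails for some of them \cite{Schmidt}. In that case our $\kappa$ comes from the corrected inequality of Li, Liu, Perry and Zhao \cite{LLPZ}, and we have no bound for it that is independent of $(X,H)$.

\subsection*{Approach}
As in \cite{BBMT}, a non-zero class in $H^1(X,K_X\otimes L\otimes I_Z)^\vee$ defines a self-dual extension $E$ of $I_Z$ by $L^{-1}[1]$. In \cite{BBMT} one examines the first wall at which $E$ is destabilized. Here we follow the part of $E$ of positive tilt-slope along the boundary of the space of tilt-stability conditions. The degree of this subobject defines a piecewise linear function $h$ on $[0,\frac m2]$, whose slope is one minus the rank of the subobject.

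The function $h$ plays the role of the $h$-vector of a set of points in $\P^2$. In Section \ref{subsec:h}, we apply the inequality for $\ch_3$ to each factor as it enters the subobject, and bound the length of $Z$ from below by $\int(m-2\theta)h(\theta)\,d\theta$. In Section \ref{subsec:rank} we treat the ranges where $h$ has slope $0$ or $-1$. There the subobject produces surfaces and curves that together contain $Z$, so (B) and (C) apply. Everywhere else past its maximum, $h$ decreases with slope at most $-2$. In Section \ref{sec:main}, a concavity argument compares $h$ with the function of a complete intersection.

Our function is a variant of the derivative of the Chern degree functions that Lahoz and Rojas defined on surfaces \cite{LR}. The treatment of the flat parts of $h$ is modelled on classical arguments for points in the plane \cite{Davis,EP}. The expectation that complete intersections are extremal goes back to \cite{EGH}, and sharp Castelnuovo-type bounds were derived from tilt-stability in \cite{MS}.

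\subsection*{Notation and Convention}
We work over $\C$ and put $d=H^3$. A \emph{surface} is a prime divisor. A \emph{curve} is a closed subscheme of pure dimension one, possibly reducible or non-reduced. For a divisor $D$ and a curve $W$ we use the normalized degrees $\deg D=H^2.D/d$ and $\deg W=H.W/d$. The cohomology sheaves of a complex are denoted by $\HH^i$, and $x_+=\max\{x,0\}$.

\section{Setup}\label{sec:setup}

We collect what we need about tilt-stability from \cite[Section 3]{BMT} and \cite[Appendix B]{BMS}. For $F\in\Db(X)$ put
\[
v_i^\theta(F)=\tfrac1d\,H^{3-i}.\bigl(e^{\theta H}\ch(F)\bigr)_i ,\qquad\text{so that}\qquad
\tfrac{\partial}{\partial\theta}v_i^\theta=v_{i-1}^\theta,\quad v_0^\theta=\rk .
\]
Let $\sigma(F)=-v_1^0(F)$. We call $\zeta=\sigma/\rk$ the \emph{coslope} of a torsion-free sheaf. If $Q$ is torsion-free and slope-semistable of coslope $\zeta$, then Bogomolov's inequality and the Hodge Index Theorem give
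\begin{equation}\label{eq:Bog}
v_2^\theta(Q)\le\tfrac12\rk(Q)\,(\theta-\zeta)^2 .
\end{equation}

Let $\TT_\theta$ be generated under extensions by the torsion sheaves and the semistable sheaves of coslope $<\theta$. Let $\FF_\theta$ be generated by the semistable torsion-free sheaves of coslope $\ge\theta$. Then $\BB_\theta=\langle\TT_\theta,\FF_\theta[1]\rangle$ is the heart of a bounded t-structure, and $v_1^\theta\ge0$ on it. For $\rho>0$ the tilt-slope on $\BB_\theta$ is
\[
\nu_{\theta,\rho}=\frac{v_2^\theta-\frac12\rho^2\rk}{v_1^\theta},
\]
with value $+\infty$ if $v_1^\theta=0$. In the latter case the numerator is non-negative, and it vanishes only for zero-dimensional sheaves. Harder--Narasimhan (HN) filtrations exist for $\nu_{\theta,\rho}$. In the notation of \cite{BBMT} we have $B=-\theta H$ and $\omega=\sqrt3\rho H$. We only use points $(\theta,\rho)$ with $\theta,\rho^2\in\Q$.

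For $\delta\ge0$, consider the following statement:
\begin{equation}\label{eq:BG}
v_3^\theta(G)\le\Bigl(\frac{\rho^2}6+\delta\Bigr)v_1^\theta(G)
\quad\text{whenever $G$ is $\nu_{\theta,\rho}$-semistable of slope $0$.}
\end{equation}
The hypothesis of \cite[Theorem 4.1]{BBMT} is the case $\delta=0$.

\begin{Con}[{\cite[Conjecture 1.3.1]{BMT}}, for $\omega$ and $B$ proportional to $H$]\label{con:BMT}
Statement \eqref{eq:BG} holds with $\delta=0$.
\end{Con}

\begin{Thm}[{\cite[Theorem 1.1]{LLPZ}}]\label{thm:LLPZ}
For every $(X,H)$, statement \eqref{eq:BG} holds for some $\delta=\delta(X,H)$.
\end{Thm}

More precisely, for objects of slope zero the cited theorem reads
\[
v_3^\theta\le\tfrac16\rho^2v_1^\theta+\mathsf C\sqrt{(v_1^\theta)^2-\rho^2\rk^2},
\]
with an explicit constant $\mathsf C=\mathsf C(X,H)$. So $\delta=\mathsf C$ will do.

We also use two facts recorded in \cite[Propositions 2.4 and 2.7]{BBMT}. Let $L\equiv mH$ with $m>0$, and let $\D=\mathbf R\HH om(-,L^{-1})[1]$. Note that $v_i^{m/2}(\D F)=(-1)^{i+1}v_i^{m/2}(F)$.

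\begin{Prop}\label{prop:facts}
\begin{enumerate}
\item For $0<\theta<m$, the objects $\OO_X$ and $L^{-1}[1]$ of $\BB_\theta$ are $\nu_{\theta,\rho}$-stable.
\item Suppose that $F\in\BB_{m/2}$ has no subobject of slope $+\infty$. Then there is an exact triangle $\widetilde F\to\D F\to T[-1]$ with $\widetilde F\in\BB_{m/2}$ and $T$ a zero-dimensional sheaf. The slope of $\widetilde F$ is minus that of $F$, and $\widetilde F$ is semistable if and only if $F$ is.
\end{enumerate}
\end{Prop}

Let $\Sigma$ be the semicircle $(\theta-t)^2+\rho^2=r^2$, $\rho>0$, and put $\lambda=v_2^t-\frac12r^2\rk$. At every point $(\theta,\rho)$ of $\Sigma$ we have
\[
\lambda=v_2^\theta-\tfrac12\rho^2\rk-(\theta-t)\,v_1^\theta .
\]
For $F\in\BB_\theta$, let $F_+\subset F$ be the step of the HN filtration at $(\theta,\rho)$ that collects the factors of slope $>\theta-t$. We call it the \emph{positive part of $F$ along $\Sigma$}. Subobjects of $F/F_+$ have $\lambda\le0$. Quotients of $F_+$ have $\lambda\ge0$, with equality only for zero-dimensional sheaves. The next lemma is a form of Bertram's nested wall theorem, cf.\ \cite[Lemma 4.3]{BMS}.

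\begin{Lem}\label{lem:wall}
Let $(\theta,\rho)$ and $(\theta',\rho')$ be points of $\Sigma$, and let $F\in\BB_\theta$.
\begin{enumerate}
\item We have $\HH^0(F_+)\in\TT_{\theta'}$ and $\HH^{-1}(F/F_+)\in\FF_{\theta'}$.
\item If also $F\in\BB_{\theta'}$, then the two points define the same $F_+$.
\item If $F$ is semistable of slope $\theta-t$ at $(\theta,\rho)$, then $F\in\BB_{\theta'}$, and $F$ is semistable of slope $\theta'-t$ at $(\theta',\rho')$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq:Bog}, a semistable torsion-free sheaf $Q$ with $\lambda(Q)\ge0$ has coslope outside $(t-r,t+r)$. This applies to the slope HN factor of $\HH^0(F_+)$ of largest coslope, since it is a quotient of $F_+$. It also applies to the factor $Q$ of $\HH^{-1}(F/F_+)$ of smallest coslope, since $Q[1]\subset F/F_+$. This proves (a).

For (b), let $A$ and $A'$ be the two positive parts. By (a) and the long exact cohomology sequence, both are subobjects of $F$ in both hearts. In $\BB_\theta$ we have
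\[
\lambda(A')\le\lambda(A\cap A')\le\lambda(A),
\]
and by symmetry these are equalities. So the image of $A$ in $F/A'$ is a zero-dimensional sheaf. It vanishes, because all HN slopes of $F/A'$ at $(\theta',\rho')$ are finite. Thus $A\to F$ factors through $A'$, and by symmetry $A=A'$.

In (c), quotients of $F$ have $\lambda\ge0$ and subobjects have $\lambda\le0$. The argument for (a) therefore gives $F\in\BB_{\theta'}$. By (b) we have $F_+=0$ at $(\theta',\rho')$. As $\lambda(F)=0$, the claim follows.
\end{proof}

Finally, we will need a numerical substitute for the second Chern class:
\[
y(F)=\tfrac12\sigma(F)^2-v_2^0(F).
\]

\begin{Lem}\label{lem:y}
\begin{enumerate}
\item If $F$ is an extension of $F''$ by $F'$, then $y(F)=y(F')+y(F'')+\sigma(F')\sigma(F'')$.
\item Let $N$ be a line bundle, and let $P$ be a subscheme of dimension at most one with purely one-dimensional part $W$. Then $y(N\otimes I_P)\ge\deg W\ge 0$.
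\item If $F$ is torsion-free of rank two, with HN coslopes $\zeta_1\le\zeta_2$ (equal if $F$ is semistable), then $y(F)\ge\zeta_1\zeta_2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) is immediate, and (b) follows from \eqref{eq:Bog} for $N$. Part (c) is \eqref{eq:Bog} if $F$ is semistable, and follows from (a) and (b) otherwise.
\end{proof}

\section{Reduction to a function of one variable}\label{sec:reduction}

In this section $L\equiv mH$ is ample, and \eqref{eq:BG} holds for a fixed $\delta$. We let $Z$ be a finite scheme of length $\alpha$ with $H^1(X,K_X\otimes L\otimes I_Z)\neq0$, and we assume that $Z$ is \emph{minimal}: the corresponding group vanishes for every proper subscheme of $Z$.

\subsection{The extension and its positive part}\label{subsec:E}
By minimality and Serre duality, $\Ext^2(I_Z,L^{-1})$ is one-dimensional. A generator $\xi$ defines an exact triangle
\[
L^{-1}[1]\to E\to I_Z\xrightarrow{\ \xi\ }L^{-1}[2].
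\]
We have $E\in\BB_\theta$ for $0<\theta<m$, and
\begin{equation}\label{eq:vE}
v^{m/2}(E)=\Bigl(0,\ m,\ 0,\ \frac{m^3}{24}-\frac\alpha d\Bigr).
\end{equation}
For minimal $Z$, \cite[Proposition 3.2]{BBMT} shows that $\D E\cong E$.

By Kodaira vanishing, $\xi$ is a non-zero linear form on $H^0(K_X\otimes L|_Z)$ that vanishes on the global sections of $K_X\otimes L$. After choosing a trivialization, we view it as a form on the ring $R=H^0(\OO_Z)$. By minimality it vanishes on no non-zero ideal. Hence the pairing $(f,g)\mapsto\xi(fg)$ on $R$ is perfect.

\begin{Lem}\label{lem:dual}
Let $0<\rho<\frac m2$. Let $A$, $M$ and $F$ be the subquotients of $E$ formed by its HN factors of positive, zero and negative slope at $(\frac m2,\rho)$. Then $A$ is a sheaf, and
\[
2v_1^{m/2}(A)+v_1^{m/2}(M)=m,\qquad
2v_3^{m/2}(A)+v_3^{m/2}(M)\ge\frac{m^3}{24}-\frac\alpha d .
\]
\end{Lem}

\begin{proof}
By Proposition \ref{prop:facts}(a), neither $L^{-1}[1]$ nor $I_Z\subset\OO_X$ has a subobject of slope $+\infty$. So all HN slopes of $E$ are finite. Let $E'$ be the kernel of $E\to F$. Applying $\D$ and taking cohomology in $\BB_{m/2}$ gives an exact sequence $0\to\widetilde F\to E\to\widetilde{E'}$.

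In the same way, $\widetilde F$ and $\widetilde{E'}$ are filtered by subobjects of the objects $\widetilde G$ with zero-dimensional cokernel, where $G$ runs through the HN factors of $F$ and of $E'$ respectively. By Proposition \ref{prop:facts}(b), the HN slopes of $\widetilde F$ are positive and those of $\widetilde{E'}$ are non-positive. Hence $\widetilde F=A$. This gives $v_1^{m/2}(F)=v_1^{m/2}(A)$ and $v_3^{m/2}(F)\le v_3^{m/2}(A)$, and the two formulas follow from \eqref{eq:vE}.

Suppose that $\HH^{-1}(A)\ne0$. Since $\HH^{-1}(E/A)$ is torsion-free, we get $\HH^{-1}(A)=L^{-1}$. The subobject $A/L^{-1}[1]$ of $I_Z$ then has $v_1^{m/2}\le\frac m2-\frac m2=0$, so it vanishes. This is impossible, as $L^{-1}[1]$ has negative slope.
\end{proof}

\subsection{Bogomolov--Gieseker inequalities along the boundary}\label{subsec:h}
Fix an integer $n\ge2$ and put $\eps=m/2n$. We will let $n\to\infty$ at the end; \emph{the constants in $O(\cdot)$ depend only on $m$}. For $0\le j\le n$, let $\Sigma_j$ be the semicircle with center $j\eps$ and radius $\eps$. Let $A_j$ be the positive part of $E$ along $\Sigma_j$. By Lemma \ref{lem:wall}(b), it can be computed at any point of $\Sigma_j$ with $\theta>0$.

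The semicircles $\Sigma_j$ and $\Sigma_{j+1}$ cross at $\theta=(j+\frac12)\eps$, $\rho^2=\frac34\eps^2$. At this point, $A_j$ collects the HN factors of slope $>\frac\eps2$, and $A_{j+1}$ collects those of slope $>-\frac\eps2$. So $A_j\subset A_{j+1}$ in $\BB_{(j+1/2)\eps}$.

\begin{Lem}\label{lem:Aj}
Each $A_j$ is a sheaf. If $A_j\neq0$, then the map $A_j\to I_Z$ is non-zero, and so $\rk A_j\ge1$. Moreover $A_0=0$.
\end{Lem}

\begin{proof}
We have $\HH^{-1}(A_j)\subset\HH^{-1}(A_n)=0$ by Lemma \ref{lem:dual}. If $A_j\to I_Z$ vanishes, then $A_j\subset L^{-1}[1]$. The latter is stable, and along $\Sigma_j$ it has $\lambda=\frac12(\eps^2-(m-j\eps)^2)<0$. Hence $A_j=0$. Finally $A_0\in\TT_0$ by Lemma \ref{lem:wall}(a), so $A_0$ has no non-zero map to $\OO_X$.
\end{proof}

For $\theta\in[0,\frac m2]$ with $(j-\frac12)\eps\le\theta<(j+\frac12)\eps$, put $A(\theta)=A_j$, and define
\[
h(\theta)=\theta-v_1^\theta(A(\theta)),\qquad Y(\theta)=\int_0^\theta h .
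\]
Let $z\in(0,\frac m2]$ be the supremum of the $\theta$ with $A(\theta)=0$.

\begin{Prop}\label{prop:h}
\begin{enumerate}
\item The function $h$ is non-negative and piecewise linear of slope $1-\rk A(\theta)$, and it only jumps downwards. It equals $\theta$ on $[0,z)$ and is non-increasing on $[z,\frac m2]$.
\item Write $A=A(\theta)$ and $h=h(\theta)$. Then
\begin{align*}
\sigma(A)&=h, & Y(\theta)&=y(A)+\theta h-\tfrac12h^2+O(\eps) &&\text{if }\rk A=1,\\
\sigma(A)&=\theta+h, & Y(\theta)&=y(A)-\tfrac12h^2+O(\eps) &&\text{if }\rk A=2 .
\end{align*}
The same holds for the limits from the left.
\item We have $\displaystyle\frac\alpha d\ge2\int_0^{m/2}Y-4\delta z-O(\eps)$.
\end{enumerate}
\end{Prop}

\begin{proof}
At $\theta=(j+\frac12)\eps$, the function $h$ drops by $v_1^\theta(A_{j+1}/A_j)\ge0$. By Lemma \ref{lem:dual} with $\rho=\eps$, we have $h(\frac m2)=\frac12v_1^{m/2}(M)\ge0$. Together with Lemma \ref{lem:Aj}, this gives (a). In particular, if $J$ is the sum of all the drops, then
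\begin{equation}\label{eq:J}
J+h(\tfrac m2)\le z\le\tfrac m2 .
\end{equation}

Let $G$ be an HN factor of $A_{j+1}/A_j$ at the crossing point $(\theta,\rho)$, and let $\nu$ be its slope. Then $|\nu|\le\frac\eps2$. Consider the semicircle through $(\theta,\rho)$ with center $t=\theta-\nu$. Its radius $r=(\frac34\eps^2+\nu^2)^{1/2}$ satisfies $|\nu|+\frac\eps2\le r\le\eps$. By Lemma \ref{lem:wall}(c), we have $v_1^{\theta'}(G)\ge0$ for $|\theta'-\theta|\le\frac\eps2$. Thus $\eps\,|\rk G|\le2v_1^\theta(G)$, and therefore
\[
v_1^t(G)\le2v_1^\theta(G),\qquad
v_2^\theta(G)=\nu\, v_1^\theta(G)+\tfrac38\eps^2\rk G=O(\eps)\,v_1^\theta(G).
\]
By Lemma \ref{lem:wall}(c) again, $G$ is semistable of slope zero at $(t,r)$. Taylor expansion and \eqref{eq:BG} give
\[
v_3^\theta(G)=v_3^t(G)+O(\eps^2)\,v_1^\theta(G)\le\bigl(2\delta+O(\eps^2)\bigr)v_1^\theta(G).
\]

Between the crossing points, the derivative of $v_i^\theta(A(\theta))$ is $v_{i-1}^\theta(A(\theta))$. We integrate from $A(0)=0$ and add up the jumps using \eqref{eq:J}. This yields
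\begin{gather*}
v_2^\theta(A(\theta))=\tfrac12\theta^2-Y(\theta)+O(\eps),\\
v_3^{m/2}(A_n)\le\frac{m^3}{48}-\int_0^{m/2}Y+2\delta J+O(\eps).
\end{gather*}
The first formula implies (b), because $v_1^\theta=\theta\rk-\sigma$ and $v_2^\theta=\frac12\theta^2\rk-\theta\sigma+\frac12\sigma^2-y$. Finally, \eqref{eq:BG} gives $v_3^{m/2}(M)\le2\delta h(\frac m2)+O(\eps^2)$. So (c) follows from the second formula, Lemma \ref{lem:dual} and \eqref{eq:J}.
\end{proof}

\subsection{Chern classes of subobjects of rank one and two}\label{subsec:rank}
We now assume in addition that $Z$ satisfies (B) and (C) of Theorem \ref{thm:main}, with
\begin{equation}\label{eq:normal}
0<a\le b\le c,\qquad \alpha=abc\,d,\qquad m\ge a+b+c .
\end{equation}
The goal of this subsection is the following statement.

\begin{Prop}\label{prop:rank}
Let $0<\theta\le\frac m2$, and let $A\subset E$ be a subobject in $\BB_\theta$. Assume that $A$ is a sheaf and that the map $A\to I_Z$ is non-zero.
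\begin{enumerate}
\item If $\rk A=1$, then $b\,\sigma(A)+y(A)\ge ab$.
\item If $\rk A=2$, $\theta\ge b$ and $\sigma(A)\ge m-\theta$, then $y(A)\ge ab$.
\end{enumerate}
\end{Prop}

We first attach divisors and curves to such an $A$. Let $K$ be the kernel and $I$ the image of $A\to I_Z$, and let $V=\HH^{-1}(E/A)\in\FF_\theta$. We have exact sequences of sheaves
\[
0\to L^{-1}\to V\to K\to0,\qquad 0\to K\to A\to I\to0 .
\]
Write $I=\OO_X(-D)\otimes I_P$, with $D\ge0$ and $\dim P\le1$. The saturation $V_1$ of $L^{-1}$ in $V$ has reflexive hull $L^{-1}(D')$ with $D'\ge0$. The sheaf $T=V_1/L^{-1}$ is the torsion of both $K$ and $A$, and it is annihilated by $I_{D'}$. If $\rk A=2$, write $K/T=N\otimes I_{P'}$, with $N$ a line bundle and $\dim P'\le1$. If $\rk A=1$, then $K=T$ and we put $P'=\emptyset$.

Let $W$ and $W'$ be the purely one-dimensional parts of $P$ and $P'$, and put
\[
p=\deg D,\qquad p'=\deg D',\qquad w=\deg W,\qquad w'=\deg W' .
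\]
Since $I\in\TT_\theta$, $y(L^{-1})=0$ and $y(V_1)\ge0$, Lemma \ref{lem:y} gives
\begin{equation}\label{eq:pieces}
\sigma(I)=p<\theta,\qquad y(I)\ge w,\qquad \sigma(T)=-p',\qquad y(T)\ge mp' .
\end{equation}

\begin{Lem}\label{lem:cover}
We have $b(p+p')+w+w'\ge ab$.
\end{Lem}

\begin{proof}
The map $K\to E$ factors through $L^{-1}[1]$. Completing this to a morphism of triangles shows that the restriction of $\xi$ to $I$ lies in the image of
\[
\Ext^1(K,L^{-1})\to\Ext^2(I,L^{-1}).
\]
The sheaf $\lExt^1(T,\OO_X)$ is annihilated by $I_{D'}$, and $\lExt^1(I_{P'},\OO_X)\cong\lExt^2(\OO_{W'},\OO_X)$ is annihilated by $I_{W'}$. So $I_{D'}I_{W'}$ annihilates $\lExt^1(K,L^{-1})$.

Let $U$ be an affine neighborhood of $Z$, and let $f$ be a section of $I_{D'}I_{W'}$ on $U$. Then $f\xi\in\Ext^3_U(\OO_Z,L^{-1})$ maps to zero in $\Ext^3_U(\OO_X/I,L^{-1})=\Ext^2_U(I,L^{-1})$. The submodule $I_DI_W/I$ of $\OO_X/I$ has finite length, and on such modules $\Ext^3_U(-,L^{-1})$ is a duality. Hence the linear form $f\xi$ vanishes on $I_DI_WR$. Since $\xi$ vanishes on no non-zero ideal, we conclude that
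\[
g\,I_WI_{W'}R=0,
\]
where $g\in R$ is an equation for $D+D'$.

Thus $gI_WR$ and $I_{W'}R$ are orthogonal for the perfect pairing on $R$, and the sum of their codimensions is at least $\alpha$. This gives
\[
\alpha\le\dim R/gR+\length(Z\cap W)+\length(Z\cap W').
\]
The number $\dim R/gR$ is subadditive under products of equations. So (B) and (C) imply $abc\le bc(p+p')+c(w+w')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
(a) By \eqref{eq:pieces} and Lemma \ref{lem:y}(a), we have $\sigma(A)=p-p'$ and $y(A)\ge w+p'(m-p)$. Hence
\[
b\,\sigma(A)+y(A)\ge bp+w+p'(m-p-b).
\]
If $m-p\ge2b$, we conclude by Lemma \ref{lem:cover}. Otherwise $p>m-2b\ge a$. As $p\le\frac m2$ and $b\le\frac m2$, the right-hand side is then at least $bp>ab$.

(b) Suppose that $y(A)<ab$. Put $k=\sigma(K)=\sigma(A)-p$. It is positive, because $\sigma(A)\ge m-\theta\ge\theta>p$.

\emph{Step 1: $k>b$.} The sheaf $V$ has rank two, and its coslopes are at least $\theta$ and add up to $m+k$. So Lemma \ref{lem:y} gives
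\[
y(K)+mk=y(V)\ge\theta(m+k-\theta),
\]
that is, $y(K)\ge(m-\theta)(\theta-k)$. Using $p\ge m-\theta-k$ and $b\le\theta\le\frac m2$, we get
\[
ab>y(A)\ge y(K)+pk\ge\theta(m-\theta)-k^2\ge b(a+b)-k^2 .
\]
Hence $k>b$.

Let $\zeta_1\le\zeta_2<\theta$ be the coslopes of $A/T$. Their sum is less than $m$, and \eqref{eq:pieces} gives
\begin{equation}\label{eq:yA}
y(A)\ge y(A/T)+p'(m-\zeta_1-\zeta_2).
\end{equation}
In particular $\zeta_1\zeta_2\le y(A/T)<ab$.

\emph{Step 2: $\zeta_2\le b$.} Suppose that $\zeta_2>b$. Then $\zeta_1<a\le b$, so $A/T$ is unstable. Let $A'\subset A$ be the preimage of its maximal destabilizing subsheaf. It has rank one and is a subobject of $E$ in $\BB_\theta$. By Step 1 we have $\sigma(A'/T)=\zeta_1<k+p'=\sigma(K/T)$, so $A'$ is not contained in $K$. Thus part (a) applies to $A'$. Since $\sigma(A')=\sigma(A)-\zeta_2>0$, we obtain
\[
y(A)\ge y(A')+\zeta_2\,\sigma(A')\ge y(A')+b\,\sigma(A')\ge ab,
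\]
a contradiction.

\emph{Step 3.} By Step 2 we have $(b-\zeta_1)(b-\zeta_2)\ge0$. Together with $\zeta_1\zeta_2<ab$, this gives $\zeta_1+\zeta_2<a+b$, and so $m-\zeta_1-\zeta_2\ge b$. Moreover, $A/T$ is an extension of $I$ by $K/T$, so Step 1 gives
\[
y(A/T)\ge w+w'+p(k+p')\ge w+w'+bp .
\]
Now \eqref{eq:yA} and Lemma \ref{lem:cover} show that $y(A)\ge w+w'+b(p+p')\ge ab$. This contradiction proves (b).
\end{proof}

\section{The optimal Reider-type theorem}\label{sec:main}

We can now prove the main result, with an explicit value of $\kappa$. By Theorem \ref{thm:LLPZ}, it applies to every polarized threefold.

\begin{Thm}\label{thm:main}
Let $(X,H)$ be a smooth polarized threefold satisfying \eqref{eq:BG}. Put $\kappa=0$ if $\delta=0$, and $\kappa=2+10\,\delta\sqrt{H^3}$ otherwise. Let $0<a\le b\le c$ be real numbers, and let $Z\subset X$ be a zero-dimensional subscheme such that
\begin{enumerate}[label={\upshape(\Alph*)}]
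\item $\length Z\le abc\,H^3$;
\item $\length(Z\cap S)\le bc\,H^2.S$ for all surfaces $S$;
\item $\length(Z\cap C)\le c\,H.C$ for all curves $C$.
\end{enumerate}
Then $H^1(X,K_X\otimes L\otimes I_Z)=0$ for every line bundle $L\equiv mH$ with $m>a+b+c+\kappa$.
\end{Thm}

The remaining ingredient is the comparison with a complete intersection.

\begin{Lem}\label{lem:compare}
Under the assumptions of Section \ref{subsec:rank}, we have
\[
2\int_0^{m/2}Y\ge ab(m-a-b)-O(\eps).
\]
\end{Lem}

\begin{proof}
Put
\[
h_0(\theta)=\bigl(\min\{\theta,\,a,\,a+b-\theta\}\bigr)_+,\qquad
Y_0(\theta)=\int_0^\theta h_0,\qquad u=Y-Y_0 .
\]
Let $t$ be the supremum of the $\theta\in[0,\frac m2]$ with $\rk A(\theta)\le2$, and let $h(t^-)$ be the limit of $h$ from the left at $t$. Beyond $t$ the slopes of $h$ are at most $-2$. So Proposition \ref{prop:h}(a) gives
\begin{equation}\label{eq:tail}
h(\theta)\ge m-2\theta\quad\text{for }\theta\ge t,\qquad\text{and}\qquad h(t^-)\ge m-2t .
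\end{equation}
We claim that $u\ge-O(\eps)$ on $[0,t]$. On $[0,z]$ this is clear, because $h_0(\theta)\le\theta$.

Suppose that $\rk A(\theta)=1$, and put $x=h(\theta)\le\theta$. If $x\ge a$, then $h(\tau)\ge\min\{\tau,a\}\ge h_0(\tau)$ for all $\tau\le\theta$, so $u(\theta)\ge0$. If $x<a$, then Propositions \ref{prop:h}(b) and \ref{prop:rank}(a) give
\[
Y(\theta)\ge\theta x-\tfrac12x^2+b(a-x)-O(\eps),
\]
whereas
\[
Y_0(\theta)\le\int_0^\theta\min\{\tau,x\}\,d\tau+\int_0^\infty(h_0-x)_+
=\theta x-\tfrac12x^2+(b-x)(a-x).
\]
So the claim holds on the closure of the set where the rank is at most one.

On an interval where the rank is at least two, $h$ has slopes $\le-1$ and only jumps downwards, while $h_0$ is continuous with slopes $\ge-1$. Hence $u$ is concave there, and it is enough to check the claim at the endpoints of the maximal such intervals in $[0,t]$. The only endpoint not yet treated is $t$ itself, in the case where the rank just to the left of $t$ is two.

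Put $x=h(t^-)$. If $x\ge h_0(t)$, then by concavity $u$ is non-decreasing on the last interval, and we are done. Otherwise $0\le x<h_0(t)\le a$. Then \eqref{eq:tail} gives $t>\frac12(m-a)\ge b$ and $t+x\ge m-t$. So Propositions \ref{prop:h}(b) and \ref{prop:rank}(b) apply at $\theta=t$, and
\[
Y(t)\ge ab-\tfrac12x^2-O(\eps)\ge ab-\tfrac12h_0(t)^2-O(\eps)=Y_0(t)-O(\eps).
\]
This proves the claim.

Let $h_1(\theta)=\min\{h_0(\theta),m-2\theta\}$. The claim and \eqref{eq:tail} show that $Y(\theta)\ge\int_0^\theta h_1-O(\eps)$ on all of $[0,\frac m2]$. With $c'=m-a-b\ge b$, we have on this interval
\[
h_1(\theta)=\theta-(\theta-a)_+-(\theta-b)_+-(\theta-c')_++(\theta-a-b)_+ .
\]
Integrating twice gives
\[
2\int_0^{m/2}\!\!\int_0^\theta h_1
=\tfrac13\Bigl[(\tfrac m2)^3-(\tfrac m2-a)^3-(\tfrac m2-b)^3-(\tfrac m2-c')^3\Bigr]=abc' .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
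Suppose that the vanishing fails. Conditions (A)--(C) pass to subschemes, so we may assume that $Z$ is minimal. Its length $\alpha$ is positive by Kodaira vanishing. After decreasing $a$, we may assume that $\alpha=abc\,d$.

If $\delta>0$ and $c>\alpha$, we replace $(a,b,c)$ by $(\frac1d,1,\alpha)$. This preserves (A)--(C) and the equality $\alpha=abc\,d$, and it increases $a+b+c$ by less than $2$. In all cases \eqref{eq:normal} now holds, and
\begin{equation}\label{eq:gap}
m-a-b-c>10\,\delta\sqrt d,\qquad\text{with}\quad ab\ge\tfrac1d\quad\text{if }\delta>0 .
\end{equation}

We claim that
\begin{equation}\label{eq:final}
abc\ge ab(m-a-b)-4\delta\sqrt{6ab}-O(\eps).
\end{equation}
If $\delta=0$ or $z\le\sqrt{6ab}$, this follows from Proposition \ref{prop:h}(c) and Lemma \ref{lem:compare}. In the remaining case we use instead
\[
2\int_0^{m/2}Y=\int_0^{m/2}(m-2\theta)h\ge\int_0^z(m-2\theta)\theta\,d\theta\ge\frac{mz^2}6 .
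\]
The function $\frac16mz^2-4\delta z$ is increasing for $z\ge12\delta/m$, and $12\delta/m<\sqrt{6ab}$ by \eqref{eq:gap}. So Proposition \ref{prop:h}(c) gives $abc\ge abm-4\delta\sqrt{6ab}-O(\eps)$, which again implies \eqref{eq:final}.

Letting $\eps\to0$ in \eqref{eq:final}, we obtain $m-a-b-c\le4\delta\sqrt{6/(ab)}$. Since $4\sqrt6<10$, this contradicts \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:numerical} and \ref{cor:Fujita}]
For Corollary \ref{cor:numerical}, take $H=L$ and $m=1$. In the four cases, let $(b,c)$ be
\[
\bigl(\tfrac13,\tfrac13\bigr),\qquad\bigl(\tfrac14,\tfrac12\bigr),\qquad
\bigl(\tfrac1{\sqrt7},\tfrac1{\sqrt7}\bigr),\qquad\bigl(\tfrac8{35},\tfrac58\bigr),
\]
and put $a=\alpha/(bc\,L^3)$. Then (A)--(C) hold, $a\le b$, and $a+b+c<1$. For Corollary \ref{cor:Fujita}, take $(a,b,c)=(1/H^3,1,\alpha)$.
\end{proof}

We next check that the theorem cannot be improved when $\delta=0$.

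\begin{Ex}\label{ex:ci}
Let $Z\subset\P^3$ be a complete intersection of surfaces of degrees $a\le b\le c$, and let $H$ be a plane. A general surface of degree $c$ through $Z$ meets a given curve properly. A general surface of degree $b$ through $Z$ meets a given surface properly. So B\'ezout's theorem gives (A)--(C). On the other hand, the Koszul complex shows that $H^1(I_Z(a+b+c-4))\ne0$. Thus the conclusion fails for $m=a+b+c$.

Now let $Z$ have type $(1,2,3)$. For small $\eta>0$, each of the triples
\[
(1-\eta,\,2,\,3),\qquad\bigl(1+\eta,\,\tfrac2{1+\eta},\,3\bigr),\qquad\bigl(1,\,2+2\eta,\,\tfrac3{1+\eta}\bigr)
\]
has sum less than $6$. Each one slightly lowers one of the numbers $abc$, $bc$, $c$, and keeps the other two. Hence the theorem becomes false if the right-hand side of any one of (A), (B), (C) is multiplied by a constant greater than $1$.
\end{Ex}

We end with abelian threefolds, for which Conjecture \ref{con:BMT} is a theorem \cite{MP,BMS}. Here the criterion \eqref{eq:old} for very ampleness requires $h^0(L)\ge17$; see \cite[Corollary 1.5]{BMS}.

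\begin{Cor}\label{cor:abelian}
On a simple abelian threefold, every ample line bundle $L$ with $h^0(L)\ge10$ is very ample.
\end{Cor}

\begin{proof}
We have $L^3=6h^0(L)\ge60$. Every surface $S$ is ample, so $S^3\ge6$ and $(L^2.S)^3\ge(L^3)^2S^3>18^3$. Every integral curve $C$ generates $X$, and for such curves Debarre \cite{Debarre} proved that $L.C\ge3\,h^0(L)^{1/3}$. Thus $L.C>6$, and Corollary \ref{cor:numerical}(a) applies with $\alpha=2$.
\end{proof}

\begin{Ex}\label{ex:abelian}
The bound $10$ is sharp. Let $(B,\Theta)$ be a principally polarized abelian threefold with a point $e$ of order three, such that the translates of $\Theta$ by $0$, $e$ and $2e$ have finite intersection. This holds for a product of three elliptic curves if all coordinates of $e$ are non-zero. After a small deformation we may therefore assume that $B$ is simple.

Let $\pi\colon B\to X=B/\langle e\rangle$ be the quotient, and put $V=\pi_*\OO_B(\Theta)$ and $L=\det V$. Then $\pi^*L\equiv3\Theta$, so $L^3=54$ and $h^0(L)=9$. The section of $V$ vanishes on a scheme $Z$ of length $\Theta^3/3=2$, with Koszul resolution
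\[
0\to\OO_X\to V\to\Lambda^2V\to L\otimes I_Z\to0 .
\]
The bundles $V$ and $\Lambda^2V$ pull back to sums of ample line bundles, so they have no higher cohomology. Hence $H^1(L\otimes I_Z)\cong H^3(\OO_X)\neq0$, and $L$ is not very ample. Here $L^3=27\alpha$, while the other two conditions of Corollary \ref{cor:numerical}(a) hold by the estimates in the previous proof.
\end{Ex}

\end{document}
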